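\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\D}{\partial}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Multi-parton interaction\\[2mm] in super Yang-Mills theory at two loops}

\vspace{1cm}
{\bf Abstract}
\end{center}
\noindent
We derive the effective parton interaction of $\cN=1$ super Yang-Mills theory through order $g^4$, for any gauge group and any number of gluons of helicity $+1$ and gluinos of helicity $-\frac12$. It includes the three-parton vertex and vertices changing the parton number. The same formula gives the two-loop dilatation operator in the full $su(1,2|3)$ sector of the $\cN=4$ theory, without taking the planar limit.

\section{Introduction}

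The scale dependence of hard processes is governed by the interaction of partons moving along a light ray. At one loop this interaction is pairwise and conserves the number of partons, so the quasipartonic operators of any twist form a closed set \cite{BuFKL}.

For $\cN=1$ super Yang-Mills theory (SYM), Kirschner \cite{K} expressed the one-loop interaction by quartic superfield vertices whose kernels are $osp(2|1)$ four-point functions. The $sl(2|\cN)$ symmetric form for $\cN=0,1,2,4$ was given in \cite{BDKM}. One-loop kernels for operators with transverse derivatives were found in \cite{BMR}.

At higher orders twist two is well understood \cite{twist2}. Much less is known when three partons interact at once. Two-loop kernels for three quarks or three gluinos of equal helicity were calculated in \cite{BKM}, and the two-loop evolution of the twist-three correlator at zero gluon momentum has appeared recently \cite{CJLV}.

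In $\cN=4$ SYM the planar two-loop dilatation operator is known in the sectors $su(2|3)$ and $so(6)$ \cite{B,GGP}. Closest to the present work is Zwiebel's solution of the symmetry constraints in the $su(1,1|2)$ sector by nested commutators of supercharges \cite{Z}. Its extension to arbitrary gauge groups was stated there as a conjecture. None of these three sectors contains the gluon field strength.

In this paper we obtain the two-loop interaction in the whole semi-chiral sector, which does contain gluons. We treat $\cN=1$ and $\cN=4$ in parallel. The result is (\ref{main}), with the kernels (\ref{Q1}), (\ref{Q2}) and (\ref{G2}). To our knowledge it is new in both theories.

Several ingredients are borrowed. Writing the anomalous dimension as an anticommutator of length-changing supercharges goes back to Beisert \cite{B}. Gaining one loop order from the norms of descendants is the idea of \cite{Anselmi}. The oscillator picture of light-cone evolution is known from Schr\"odinger symmetric theories \cite{osc}. The superfield notation follows \cite{CY}. Loop corrections to the supercharge of this sector have been studied by the holomorphic twist \cite{twist,LLC}. They determine the protected operators, but the anomalous dimensions require the adjoint of the supercharge as well. Our main step is to calculate the scalar product that defines this adjoint.

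In section 2 we express the scale evolution by the light-cone supercharge. In section 3 we eliminate the transverse excitations and reduce the fourth order of perturbation theory to the second. The kernels are calculated in section 4. In section 5 we assemble the interaction, test it against independent results and derive a non-planar anomalous dimension.

\section{Supercharge of light-cone SYM}

\subsection{Parton fields}

We use standard light-cone perturbation theory. Zero modes are dropped, a small cut-off on longitudinal momenta is removed at the end, and renormalization is required to preserve super-Poincar\'e symmetry. All states are colour singlets. The gauge group is simple, with dimension $D$ and adjoint Casimir $C$. We put
\begin{equation}
\kappa^2=\frac{g^2}{8\pi^2},\qquad a=C\kappa^2 .
\end{equation}
The colour generators of the partons obey $\sum_{j\ne i}T_i\cdot T_j=-C$.

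The fields depend on the longitudinal momentum $p$, of either sign, and on the transverse position $w=x_1+ix_2$. We collect them in an odd superfield
\begin{equation}
\Phi^a(p,w,\theta)=\sum_{I\subset\{1,2,3\}}\theta^I\,\Phi^a_I(p,w).
\end{equation}
The lowest component is $\D^{-1}f$ and the highest is $\D A$, where $f$ is the gluino, $A$ the complex transverse potential and $\D$ the derivative along the light ray. For $\cN=1$ only these two are present, and other monomials in the $\theta$ of a parton are to be discarded in all formulae. For $\cN=4$ all eight components are present. The canonical relations are
\begin{equation}\label{ccr}
[\Phi^a_I(p,w),\Phi^b_{I'}(p',w')^\dagger\}
=p^{|I|-2}\,\delta^{ab}\delta_{II'}\,\delta(p-p')\,\pi\delta^2(w-w').
\end{equation}
For $p>0$, $\Phi_I$ annihilates a parton of helicity $\frac12(k-1)$, where $k=|I|$ is its degree. We call these partons of the first kind. For $p<0$ it creates their antiparticles, the partons of the second kind.

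The dynamical supercharge \cite{LC} consists of a bilinear and a cubic term, $\cQ=\cQ_0+\cQ_1$. In our variables, with $\int=\int dp\,d^2w/\pi$,
\begin{equation}\label{charge}
\cQ_0^\dagger=\frac12\int d^3\theta\;\Phi^a(-p)\,\D_{\bar w}\Phi^a(p),\qquad
\cQ_1^\dagger=\frac\kappa2 f^{abc}\sum_I\int p^{2-|I|}\,\Phi_I^{a\dagger}\,(\Phi^b\Phi^c)_I .
\end{equation}
The product is local in $w,\theta$ and a convolution in $p$. The cubic term generates $\delta\Phi=\frac\kappa2[\Phi,\Phi]$. For $\cN=1$ this is the gauge transformation with parameter $\D^{-1}f$ that restores the light-cone gauge. The value of $\kappa$ follows because the covariant $\bar w$ derivative contains $g/\sqrt2$ times the canonical field, and (\ref{ccr}) rescales that field by $2\pi$.

On singlets $\cQ^2=0$, and $P^-=\{\cQ,\cQ^\dagger\}$ is the light-cone Hamiltonian. On a free parton it acts as $-\D_w\D_{\bar w}/p$.

\subsection{Scale evolution}

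A local operator creates the state $e^{-tP^-}{\cal O}(0)|0\rangle$ at imaginary light-cone time $t$. This state resolves the operator at the scale $\mu^2\propto1/t$. We put $\tau=\ln t$, rescale $w\to\sqrt t\,w$, and multiply the state by $e^{X/2}$, where $X=\sum p_i|w_i|^2$. Classically the evolution $-\D_\tau$ is then generated by
\begin{equation}\label{gen}
e^{X/2}(P^--\Delta)e^{-X/2},\qquad
\Delta=\tfrac12\sum(w\D_w+\bar w\D_{\bar w}+1).
\end{equation}
The supercharge becomes $t^{-1/2}\hat\cQ$ with $\hat\cQ=e^{X/2}\cQ e^{-X/2}$. The cubic term commutes with $X$, since it conserves momentum at a point. The only change in (\ref{charge}) is therefore
\begin{equation}\label{shift}
\D_{\bar w}\to\D_{\bar w}+\tfrac12pw .
\end{equation}

We have $\{\hat\cQ,\hat\cQ^\dagger\}=e^{X/2}(P^-+\{\cQ,s\})e^{-X/2}$, where $s=[\cQ^\dagger,X]$ is a kinematical supertranslation with parameter $w$. The cubic term is invariant under supertranslations and has no transverse derivatives, so $\{\cQ_1,s\}=0$. The bilinear term gives $\{\cQ_0,s\}=-\sum w\D_w-n_1$. Here $n_1,n_2$ count the partons of the two kinds. Thus (\ref{gen}) equals
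\begin{equation}\label{Kdef}
\{\hat\cQ,\hat\cQ^\dagger\}+K,\qquad K=\tfrac12(J+n_1-n_2),\qquad [K,\hat\cQ]=\tfrac12\hat\cQ,
\end{equation}
with $J$ the orbital angular momentum. The operator $K$ gives the canonical scaling. We remove the factor $t^{-K}$, call the resulting state $\Psi$, and omit the hats from now on. The charge $\cQ$ is conserved, and an anomalous dimension $\gamma$ means $\Psi\propto t^{-\gamma/2}$.

For $\cN=1$ the coupling runs with $\tau$ when the cut-off is held fixed in the rescaled variables. We write
\begin{equation}
\epsilon=\frac{d\ln g}{d\tau}=-\frac{\beta(g)}{2g}=\frac34\,a(1+a)+O(a^3).
\end{equation}
The relation for $\{\cQ,s\}$ can then acquire a local anomalous term. It cannot contain $w$ explicitly, since that would be an anomaly of the super-Poincar\'e algebra. Having transverse dimension zero it is bilinear, and by boost invariance it is a combination of parton numbers.

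This combination is fixed by the conservation of $\cQ$. Let $\nu$ be the number of partons of negative helicity minus the number of positive helicity. From (\ref{charge}), $[\nu,\cQ]=\cQ_1=g\D_g\cQ$, and no combination of parton numbers commutes with $\cQ$. Hence
\begin{equation}\label{evol}
\D_\tau\Psi=-\left(\{\cQ,\cQ^\dagger\}-\epsilon\nu\right)\Psi .
\end{equation}
For $\cN=4$ the last term is absent.

\section{Effective supercharge}

By (\ref{shift}), $H_0=\{\cQ_0,\cQ_0^\dagger\}$ is a Landau Hamiltonian. A parton in the level $n=0,1,\dots$ contributes $n$ if it is of the first kind and $n+1$ if it is of the second kind. The kernel $V$ of $H_0$ thus consists of partons of the first kind in the lowest level. This is the semi-chiral sector, called $su(1,2|3)$ for $\cN=4$. Its $L$-parton wave functions
\begin{equation}
\varphi(p_1,u_1;\dots;p_L,u_L)=e^{X/2}\langle0|\Phi(1)\cdots\Phi(L)|\Psi\rangle,\qquad u=(w,\theta),
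\end{equation}
are holomorphic in the $w_i$. Their degree $J$ counts transverse derivatives, and $J=0$ gives the quasipartonic operators. Summing over $\theta$ components and colours, the norm is
\begin{equation}\label{norm}
\|\varphi\|^2=\frac1{L!}\sum\int\prod_i dp_i\,\frac{d^2w_i}\pi\,p_i^{2-k_i}e^{-p_i|w_i|^2}\,|\varphi|^2 .
\end{equation}

Let $\Pi$ project on $V$, and put $R=(1-\Pi)/H_0$ and $h=\cQ_0^\dagger R$. Then $h^2=h\Pi=\Pi h=0$ and $1=\Pi+\{\cQ_0,h\}$. As in homological perturbation theory \cite{HPL}, consider the states with $h\Psi=h\cQ\Psi=0$. They are mapped among themselves by $\cQ$, because $\cQ^2=0$. The two conditions together are equivalent to $\Psi=\Pi\Psi-h\cQ_1\Psi$. These states therefore form the image of $\iota=(1+h\cQ_1)^{-1}\Pi$, and
\begin{equation}\label{Qr}
\cQ\,\iota=\iota\,Q,\qquad Q=\sum_{r\ge1}Q_r,\qquad Q_r=\Pi\cQ_1(-h\cQ_1)^{r-1}\Pi .
\end{equation}
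The term $Q_r$ is of order $g^r$. Since $\cQ_1$ conserves $J$ and $h$ raises it by one, (\ref{Kdef}) shows that $Q_r$ has
\begin{equation}\label{count}
\delta J=r-1,\qquad \delta L=2-r .
\end{equation}
In particular there is no correction with the quantum numbers of $Q_1$.

Let $\cP$ be the orthogonal projector on the eigenspace of $\{\cQ,\cQ^\dagger\}$ that tends to $V$ as $g\to0$. It commutes with $\cQ$ and $\cQ^\dagger$. We identify $V$ with this space by $\tilde\iota=\cP\iota$, which induces on $V$ the scalar product $G=\tilde\iota^\dagger\tilde\iota$. Then $\cQ$ is represented by $Q$, and $\cQ^\dagger$ by the adjoint of $Q$ with respect to $G$. The Hamiltonian becomes
\begin{equation}\label{Heff}
H=\{Q,\;G^{-1}Q^\dagger G\}.
\end{equation}
Since $Q$ is of order $g$, two loops require $G$ only to order $g^2$.

Define $U=h\cQ_1\Pi$ and $\bar U=h^\dagger\cQ_1^\dagger\Pi$. They obey $U^\dagger\bar U=0$ because $h^2=0$. First order perturbation theory gives
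\begin{equation}\label{Pfirst}
\cP=\Pi-(U+\bar U)-(U+\bar U)^\dagger+O(g^2),\qquad (1-\cP)\iota=\bar U+O(g^2).
\end{equation}
Therefore $G=\iota^\dagger\iota-\iota^\dagger(1-\cP)\iota=1+U^\dagger U-\bar U^\dagger\bar U+O(g^3)$. Using $\cQ_0\cQ_1\Pi=\cQ_0^\dagger\cQ_1^\dagger\Pi=0$ we get $G=1+G_2+O(g^3)$ with
\begin{equation}\label{Gdef}
G_2=\Pi\left(\cQ_1^\dagger R\,\cQ_1-\cQ_1R\,\cQ_1^\dagger\right)\Pi .
\end{equation}

It remains to include the $\tau$ dependence of $\tilde\iota$. Insert $\Psi=\tilde\iota\varphi+\Psi_\perp$, with $\cP\Psi_\perp=0$, in (\ref{evol}) and write $\nabla=g\D_g-[\nu,\,\cdot\,]$. Apart from terms with $\Psi_\perp$,
\begin{equation}
\tilde\iota\,(\D_\tau+H-\epsilon\nu)\varphi=-\epsilon\,\cP(\nabla\tilde\iota)\varphi .
\end{equation}
From $\nabla\cQ=0$ we have $\nabla\iota=0$, and (\ref{Pfirst}) gives $\nabla\cP=-2(\bar U+U^\dagger)+O(g^2)$. Hence
\begin{equation}
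\cP\nabla\tilde\iota=\cP(\nabla\cP)(1-\cP)\iota=-2U^\dagger\bar U+O(g^3)=O(g^3).
\end{equation}
The component $\Psi_\perp$ is driven by $\epsilon\nabla\cP=O(g^3)$ across a finite gap, and it acts back with the same strength. We conclude that
\begin{equation}\label{evol2}
\D_\tau\varphi=-(H-\epsilon\nu)\varphi+O(g^5).
\end{equation}

\section{Calculation of kernels}

\subsection{The one-loop vertices}

A product of holomorphic functions is holomorphic, so $Q_1^\dagger$ is read off from (\ref{charge}). Its adjoint follows from (\ref{norm}). With $p=p_1+p_2$ and spectators suppressed,
\begin{equation}\label{Q1}
\begin{split}
(Q_1^\dagger\varphi)^a(p,u)&=\frac\kappa2f^{abc}\int_0^pdp_1\,\varphi^{bc}(p_1,u;p_2,u),\\
(Q_1\varphi)^{bc}(p_1,u_1;p_2,u_2)&=\kappa f^{abc}\frac p{p_1p_2}\,
\varphi^a\Big(p,\frac{p_1u_1+p_2u_2}p\Big).
\end{split}
\end{equation}
The pole at vanishing gluino momentum multiplies the total colour charge and drops out on singlets.

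For a transition $i'j'\to ij$ with momentum transfer $q$ we write
\begin{equation}\label{E}
\begin{gathered}
p_i'=p_i+q,\qquad p_j'=p_j-q,\qquad \rho=\frac{p_ip_j'}{p_i'p_j},\\
E_{ij}(q)\,\varphi=\frac{p_i'}{p_i}\,
\varphi\Big(p_i',\frac{p_iu_i+qu_j}{p_i'};\;p_j',u_j\Big).
\end{gathered}
\end{equation}
Let $m$ be the degree in $w_{ij}=w_i-w_j$ at fixed $p_iw_i+p_jw_j$. It is preserved by $E_{ij}$. For $\cN=1$, $E_{ij}$ supplies the factor $(p_i/p_i')^{m+2}$ if parton $i$ stays a gluon and $(p_i/p_i')^{m-1}$ if it stays a gluino. It also turns a gluon $i'$ and a gluino $j'$ into a gluino $i$ and a gluon $j$, with the factor $(p_i/p_i')^{m-1}(q/p_i')^3$.

The anticommutator $\{Q_1,Q_1^\dagger\}$ consists of self-energies, an annihilation term and the exchange term
\begin{equation}\label{oneloop}
\kappa^2\sum_{i\ne j}T_i\cdot T_j\int_0^{p_j}\frac{dq}q\,E_{ij}(q).
\end{equation}

\subsection{Exchange of transverse excitations}

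Split $\Phi=\Phi^{(0)}+\chi$, where $\Phi^{(0)}$ annihilates the partons of $V$. Terms of $\cQ_1^\dagger$ with $\chi^\dagger$ and two $\Phi^{(0)}$ vanish by holomorphy. Terms with two fields $\chi$ or $\chi^\dagger$ contribute only self-energies to (\ref{Gdef}). The remaining terms have the form $\sum_I\int\cJ_I\,\chi_I(q)$. The current $\cJ_I$ acts on one parton of $V$ by a colour generator and by multiplication with $\theta^I$. Its Grassmann parity is $(-1)^{|I|}$.

Let $P_n$ project on the Landau level $n$. Modes with $q>0$ enter the first term of (\ref{Gdef}), and modes with $q<0$ the second. Reordering the currents in the second term gives $(-1)^{|I|}$, which turns $|q|^{|I|-2}$ into $q^{|I|-2}$. The two contributions are
\begin{equation}\label{exch}
:\!\cJ_I\cJ_I^\dagger\!:\,q^{|I|-2}\sum_{n\ge1}\frac{P_n}n\quad(q>0),\qquad
-:\!\cJ_I\cJ_I^\dagger\!:\,q^{|I|-2}\sum_{n\ge0}\frac{P_n}{n+1}\quad(q<0).
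\end{equation}

We let $\cJ^\dagger$ act on parton 1 and $\cJ$ on parton 2, and first take $q>0$. The generating function of the Laguerre polynomials gives
\begin{equation}\label{mehler}
\sum_ny^nP_n(v_2,v_1)=\frac q{1-y}\exp\left(q\,v_{21}\bar v_1-\sigma|v_{12}|^2\right),\qquad \sigma=\frac{qy}{1-y}.
\end{equation}
The transverse integral, including the projection of both outgoing partons on the lowest level, is
\begin{equation}\label{Z}
Z(y)\varphi=\int\prod_{i=1,2}\frac{d^2v_i}\pi\,p_i\,e^{p_i(w_i-v_i)\bar v_i}\;
\sum_ny^nP_n(v_2,v_1)\;\varphi(v_1,v_2).
\end{equation}
Since $\varphi$ is holomorphic, this Gaussian integral evaluates it at the solution of
\begin{equation}
p_1(w_1-v_1)=(q+\sigma)v_{12},\qquad p_2(w_2-v_2)=-\sigma v_{12}.
\end{equation}
The determinant is $p_1'p_2(1-y\rho)/(1-y)$, where we used $1-\rho=q(p_1+p_2)/(p_1'p_2)$. The solution has
\begin{equation}
p_1'v_1+p_2'v_2=p_1w_1+p_2w_2,\qquad v_{12}=w_{12}\,\frac{p_1}{p_1'}\,\frac{1-y}{1-y\rho}.
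\end{equation}
On the component of degree $m$ we thus have
\begin{equation}\label{Zy}
Z(y)=Z(0)\,\frac{(1-y)^m}{(1-y\rho)^{m+1}},\qquad Z(0)=q\Big(\frac{p_1}{p_1'}\Big)^{m+1}.
\end{equation}
The longitudinal factor from (\ref{ccr}) and (\ref{charge}) is $q^{|I|-2}p_1^{k_1-2}(p_1')^{2-k_1-|I|}$. Multiplied by $Z(0)$ and summed over $I$ it gives $E_{12}(q)/q$, in agreement with (\ref{oneloop}).

For $q<0$ the partons exchange their roles in (\ref{Z}), and the integral equals $-Z(0)\rho^{-m-1}(1-y)^m(1-y/\rho)^{-m-1}$. The sums over $n$ in (\ref{exch}) therefore multiply $E_{12}(q)/q$ by
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_m(\rho)&=\int_0^1\frac{dy}y\left[\frac{(1-y)^m}{(1-y\rho)^{m+1}}-1\right]
=-\ln(1-\rho)-\sum_{n=1}^m\frac1n, &&\rho<1,\\
\Lambda_m(\rho)&=\int_0^1dy\,\frac{(1-y)^m}{(\rho-y)^{m+1}}
=-\ln\Big(1-\frac1\rho\Big)-\sum_{n=1}^m\frac1{n\rho^n}, &&\rho>1 .
\end{aligned}
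\end{equation}
The integrals become elementary in the variables $(1-y)/(1-y\rho)$ and $(1-y)/(\rho-y)$, respectively.

The same integral gives $Q_2^\dagger=-\Pi\cQ_1^\dagger h^\dagger\cQ_1^\dagger\Pi$. Parton 1 emits a parton of the second kind, $h^\dagger$ converts it to the first kind, and parton 2 absorbs it. As the inverse of $\cQ_0^\dagger$, the operator $h^\dagger$ supplies
\begin{equation}
\delta^3(\theta_{12})\,\Big(\bar v_2-\frac1q\D_{v_2}\Big)\int_0^1dy\sum_ny^nP_n(v_2,v_1).
\end{equation}
The bracket inserts $\bar v_{21}/(1-y)$ in (\ref{Z}). The insertion of $\bar v_i$ is the derivative $p_i^{-1}\D_{w_i}$, so $\bar v_{21}$ multiplies (\ref{Zy}) by $-m(p_1+p_2)/(p_1p_2w_{12})$. For $m\ge1$,
\begin{equation}
\int_0^1dy\,\frac{(1-y)^{m-1}}{(1-y\rho)^{m+1}}=\frac1{m(1-\rho)},
\end{equation}
and all factors combine to $-(p_1/p_1')^m/w_{12}$. We obtain
\begin{equation}\label{Q2}
Q_2^\dagger=\kappa^2\sum_{i\ne j}T_i\cdot T_j\;\frac{\delta^3(\theta_{ij})}{w_{ij}}\,(1-\delta_{m0})
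\int_0^{p_j}dq\,\frac{p_i}{p_i'}\,E_{ij}(q).
\end{equation}
The overall sign depends on the orientation of $d^3\theta$. It is immaterial, being reversed by $w\to-w$. A one-parton term is absent because it would have to change $J$ and commute with the magnetic translations.

\subsection{Self-energy and renormalization}

A parton splits at a point, so the pair is produced in a relative s-wave. There is one such oscillator state for each Landau level, and all have the same value at the origin. The level sums therefore factor out of both terms of (\ref{Gdef}). A cut-off $\mu_0^2$ on the invariant mass of the pair means $n<\mu_0^2/p$, and both sums equal $\ln(\mu_0^2/p)$ up to a common constant.

For a parton with index set $I_0$ and degree $k$, the coefficient of this logarithm is, with $\bar x=1-x$,
\begin{equation}\label{self}
a\int_0^1dx\Big[\frac12\sum_{I\subset I_0}x^{|I|-1}\bar x^{k-|I|-1}
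-\sum_{I\cap I_0=\emptyset}x^{|I|-1}\bar x^{3-k-|I|}\Big].
\end{equation}
The powers come from (\ref{ccr}), (\ref{charge}) and the density $x\bar x$ at the origin. For $\cN=4$ the two terms are $1/(2x\bar x)$ and $1/x$, and their integrals cancel. For $\cN=1$ the integral is
\begin{equation}
\int_0^1dx\Big[\frac{1-\bar x^3}x-x^2\Big]=\frac32\quad(k=0),\qquad
\int_0^1dx\,\frac{\bar x^2-1}x=-\frac32\quad(k=3).
\end{equation}
The divergent part of $G_2$ is thus $\frac32a\nu\ln\mu_0^2$. It is removed by $\varphi\to(g/g_0)^\nu\varphi$, which replaces the bare coupling $g_0$ in $Q$ and $\epsilon$ by $g$, where $g^2=g_0^2(1+\frac32a\ln\mu_0^2)$. This is the charge renormalization with the correct coefficient $\beta_0=3C$.

The cut-off is not Lorentz invariant, so we must check for finite counterterms. By transverse power counting those in $\cQ$ are at most cubic, and the bilinear term is fixed by the supersymmetry algebra. A cubic one affects (\ref{Heff}) at order $g^4$ only by multiplying $Q_1$ with $1+g^2F(p_1,p_2)$, where $F$ is homogeneous of degree zero.

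For $\cN=4$ the cut-off respects the kinematical supersymmetries, so $F$ is symmetric and common to all components. Then $Q^2=0$ requires
\begin{equation}
F(p_1,p_2)+F(p_1+p_2,p_3)=F(p_2,p_3)+F(p_1,p_2+p_3).
\end{equation}
The solutions are $F=b(p_1)+b(p_2)-b(p_1+p_2)$. Homogeneity gives $b''\propto p^{-2}$ and then excludes the logarithm. Only a constant remains, which is a redefinition of the coupling.

For $\cN=1$ we add three adjoint chiral multiplets of mass $M$ as a covariant regulator \cite{AHM}. The one-loop integrals then behave at large momenta as for $\cN=4$, and again only a constant can arise. The heavy loops do not correct $Q_1$: assigning $\nu=0$ to the heavy fields, every gauge vertex of $\cQ$ has $\nu=1$, so a term of order $g^3$ has $\nu=3$. Their only effect is to replace $\mu_0^2$ by a multiple of $M^2$ in the self-energies. A constant in the gluino self-energy redefines $g$. A constant in the gluon self-energy commutes with $Q_1$ and drops out.

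The renormalized scalar product is therefore given by
\begin{equation}\label{G2}
G_2=\kappa^2\sum_{i\ne j}T_i\cdot T_j\int_{-p_i}^{p_j}\frac{dq}q\;\Lambda_m(\rho)\,E_{ij}(q)
\;-\;\frac32\,a\,\delta_{\cN1}\sum_i\nu_i\ln p_i ,
\end{equation}
with momenta measured in units of a fixed reference momentum. The poles at $q=0$ cancel between the terms $ij$ and $ji$. For example, for two gluons with $m=0$ the kernel is
\begin{equation}
-\kappa^2\,T_1\cdot T_2\;\frac{p_1+p_2}{p_1'p_2'}\Big(\frac{p_1}{p_1'}+\frac{p_2}{p_2'}\Big)
\ln\frac{\max(p_1p_2',\,p_1'p_2)}{|p_1p_2'-p_1'p_2|}.
\end{equation}

\section{Two-loop form of the SYM parton interaction}

\subsection{The vertices}

Expanding (\ref{Heff}) and (\ref{evol2}) we arrive at the evolution equation $\mu\,d\varphi/d\mu=\gamma\varphi$ with
\begin{equation}\label{main}
\boxed{\begin{aligned}
\gamma={}&2\{Q_1,Q_1^\dagger\}+\frac{\beta(g)}g\,\nu
+2\{Q_1,Q_2^\dagger\}+2\{Q_2,Q_1^\dagger\}\\
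&+2\{Q_1,[Q_1^\dagger,G_2]\}+2\{Q_2,Q_2^\dagger\}
+2\{Q_1,Q_3^\dagger\}+2\{Q_3,Q_1^\dagger\}+O(g^5).
\end{aligned}}
\end{equation}
The first two terms, at order $g^2$, are the one-loop interaction of \cite{K,BDKM} in this sector. The next two are of order $g^3$ and change the parton number by one.

The first two terms of the second line are the two-loop vertices $2\to2$ and $3\to3$. The connected $3\to3$ part is a tree built from (\ref{Q1}), (\ref{Q2}) and (\ref{G2}). Its kernel involves no further integration and consists of rational functions and single logarithms.

The last two terms change the parton number by two. We leave $Q_3$ in the form (\ref{Qr}), a tree with two propagators $h$. It affects eigenvalues at order $g^4$ only if one-loop levels whose parton numbers differ by two coincide.

The kernels refer to positive momenta, that is to distribution amplitudes, and to the scheme defined in sections 2 and 3. This scheme differs from minimal subtraction. For $\cN=4$ the eigenvalues of (\ref{main}) are the anomalous dimensions and depend only on the definition of $g$.

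For $\cN=1$, conjugation gives the same interaction for gluons of helicity $-1$ and gluinos of helicity $+\frac12$. The kinematical supertranslations then generate all quasipartonic two-parton states. Every one-loop multiplet of three partons also has a component in one of the two sectors. Indeed, at fixed signs of the helicities the R-charge equals $n_2$ up to a constant, and $0\le n_2\le3$. A non-chiral unitary multiplet of $sl(2|1)$ covers three consecutive values of this charge, so it contains $n_2=0$ or $n_2=3$. The chiral multiplets start from three gluinos of equal helicity, which have $n_2=0$ or $3$ as well.

\subsection{Multi-gluon operators for $\cN=4$}

Consider a product of $L$ gluon field strengths without derivatives, contracted with a symmetric invariant tensor $P$. Its wave function is $\varphi=P^{a_1\dots a_L}\prod p_i^2\delta^3(\theta_i)$. It is annihilated by all $Q_r^\dagger$. In $Q_1\varphi$ one gluon is split into partons of degrees 1 and 2, and $Q_1^\dagger Q_1\varphi=e_0\varphi$ with $e_0=\frac32aL$. For $\|\varphi\|=1$, perturbation theory applied to (\ref{main}) gives
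\begin{equation}\label{pert}
\frac\gamma2=e_0\big(1+\langle G_2\rangle_{Q_1\varphi}-\langle G_2\rangle_\varphi\big)
+\|Q_2\varphi\|^2+\langle\xi|\big(e_0-\{Q_1,Q_1^\dagger\}\big)^{-1}|\xi\rangle ,
\end{equation}
where $\xi=Q_1^\dagger Q_2\varphi$. This is a quadratic form on the tensors $P$.

We need $G_2$ between pair states $p_1^{k_1-1}p_2^{k_2-1}$. At $p_1+p_2=1$ their squared norm is the Beta function $B(k_1,k_2)$. Put $x=p_1$, $y=p_2'$, so that $q=1-x-y$, and reflect the region $q<0$ by $x\to\bar x$, $y\to\bar y$. All integrals reduce to derivatives of the Dirichlet integral,
\begin{equation}
\begin{gathered}
M_{lnr}=\int_{x,y,q>0}dx\,dy\;x^ly^nq^r\ln\frac{\bar x\bar y}q,\qquad
M_{000}=\tfrac14,\quad M_{100}=\tfrac19,\quad M_{001}=\tfrac1{36},\\
M_{200}=\tfrac1{16},\quad M_{110}=\tfrac{11}{288},\quad M_{101}=\tfrac1{96},\quad M_{002}=\tfrac1{144}.
\end{gathered}
\end{equation}
With $M'=2M_{110}+M_{001}$, the normalized matrix elements in units of $\kappa^2T_1\cdot T_2$ are
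\[
\begin{array}{c|c|c}
(k_1,k_2)&\text{diagonal}&\text{exchanging the degrees}\\ \hline
(1,2)&-2M_{000}/B=-1&2M_{000}/B=1\\
(1,3)&-2M_{000}/B=-3/2&0\\
(2,3)&-(M_{000}+M')/B=-17/4&M'/B=5/4\\
(3,3)&-2M'/B=-25/4&
\end{array}
\]

Put $t_{ij}=T_i\cdot T_j/C$ and $Y=\sum_{i\ne j}(t_{ij}^2+\frac12t_{ij})$. In $Q_1\varphi$ the colour factors $t_{ij}$ sum to $-\frac12$ for each of the first three types of pair, and to $-\frac12(L-2)$ for the gluon pairs. The exchange $(1,2)$ counts twice, since either of two $\theta$ can move. The exchange $(2,3)$ closes a crossed box, whose colour factor is $t_{ij}^2+\frac12t_{ij}$. Thus
\begin{equation}
\langle G_2\rangle_\varphi=\frac{25}8aL,\qquad
\langle G_2\rangle_{Q_1\varphi}=a\Big[\frac{27}8-1+\frac{25}8(L-2)-\frac{5Y}{4L}\Big].
\end{equation}

By the adjoint of (\ref{Q2}), $Q_2$ replaces a gluon pair by $\pm\frac a2\,t_{ij}\,w_{ij}\,\delta^3(p_i\theta_i+p_j\theta_j)$. Each such term has squared norm $\frac{15}2a^2t_{ij}^2$. Two terms with one common parton have the overlap $\frac98a^2t_{ij}t_{jl}$. On singlets the sum of $t_{ij}t_{jl}$ over distinct $i,j,l$ is $\frac12L-Y$, so
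\begin{equation}
\|Q_2\varphi\|^2=a^2\Big[\frac{15}4\Big(Y+\frac L2\Big)+\frac98\Big(\frac L2-Y\Big)\Big].
\end{equation}

In $\xi$ the gluino produced by $Q_2$ is absorbed by a third gluon. The colour factor vanishes for $L=2,3$. For $L=4$, let $d$ be the symmetrized trace of four adjoint generators. Up to a phase,
\begin{equation}\label{xi}
\xi=\frac{\kappa^3\,d\cdot P}{3CD}\,f^{a_1a_2a_3}\,(p_1p_2w_{12}+\text{cycl.})\prod p_i^2\delta^3(\theta_i),\qquad
\frac{\|\xi\|^2}{\|\varphi\|^2}=\frac{12a^3\,(d\cdot P)^2}{C^4D\;P\cdot P}.
\end{equation}
By (\ref{oneloop}) each pair in $\xi$ contributes $a(1+\frac12+\frac13)$ to $\{Q_1,Q_1^\dagger\}$, so the denominator in (\ref{pert}) is $6a-\frac{11}2a$. Only gluons and gluinos take part in (\ref{xi}), so this transition is present for $\cN=1$ too. It shows that the quasipartonic operators no longer form a closed set at two loops.

Collecting the terms, we have for $L=2,3,4$ and any gauge group
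\begin{equation}\label{FL}
\gamma=3aL+a^2\Big[-\frac{27}4L+\frac32Y+\delta_{L4}\,\frac{48\,|d\rangle\langle d|}{C^4D}\Big].
\end{equation}
Here $Y=1$ for $L=2$ and $Y=0$ for $L=3$. For the single trace with $L=4$ in the planar limit, $Y\to0$ and $d\cdot d/(C^4D)\to\frac1{24}$. We find
\begin{equation}\label{values}
\gamma=6a-12a^2,\qquad 9a-\frac{81}4a^2,\qquad 12a-25a^2 .
\end{equation}
The first value is the Konishi anomalous dimension, so our coupling is the usual one. The other two then test the $3\to3$ and $3\to2$ vertices with no free parameter. All three agree with the planar Bethe ansatz prediction, eq.~(1.5) of \cite{BF},
\begin{equation}
\gamma=3aL+a^2L\Big(-\frac{51}8+\frac98\,\frac1{(-1)^L2^{L-1}+1}\Big).
\end{equation}

Formula (\ref{FL}) also applies where the Bethe ansatz does not. For $SU(2)$ there is one quartic invariant, with $Y=6$ and $d\cdot d=20$. Its anomalous dimension is
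\begin{equation}
\gamma=12a+2a^2,\qquad a=\frac{g^2}{4\pi^2}.
\end{equation}

\subsection{The supercurrent for $\cN=1$}

The terms due to the running coupling can be tested on the supercurrent. Its leading twist component is $\varphi=\delta^{a_1a_2}\,[\,p_1^2\delta^3(\theta_1)-p_2^2\delta^3(\theta_2)]$. It has $\nu=0$ and is annihilated by $Q_1$ and all $Q_r^\dagger$. At $p_1+p_2=1$ we have $Q_2\varphi=\pm\frac a2\delta^{a_1a_2}w_{12}$, and therefore $\langle H\rangle=\frac32a^2$.

The one-parton term of (\ref{G2}) contributes $\frac32a[\psi(3)-\psi(2)]=\frac34a$ to $\langle G_2\rangle$, with $\psi$ the digamma function. The diagonal and exchange parts of the two-parton term give
\begin{equation}
-12a\left[(6M_{200}+6M_{101}+2M_{002}-6M_{100}-3M_{001}+M_{000})-2M_{002}\right]=\tfrac34a .
\end{equation}
With $\|\Psi\|^2=\langle\varphi|G|\varphi\rangle$ and $da/d\tau=\frac32a^2$ we obtain
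\begin{equation}
\frac{d\ln\|\Psi\|^2}{d\tau}=-3a^2+\frac94a^2,\qquad\text{hence}\qquad \|\Psi\|^2\propto1-\frac a2 .
\end{equation}
Through order $g^2$ the operators $P^-,\Delta,X$ form an $sl(2)$ algebra, and $\Psi$ is a lowest weight state whose weight is not renormalized. The two-point function $\|e^{-X/2}\Psi\|^2$ therefore differs from $\|\Psi\|^2$ by a factor independent of $g$. Our result agrees with the known central function $c=\frac D{24}\left(3+\beta(g)/g\right)=\frac D8\left(1-\frac a2\right)$ \cite{AFGJ}.

\section{Summary}

After a change of frame, the scale evolution of composite operators becomes the supersymmetric quantum mechanics of partons in Landau levels. The partons of the semi-chiral sector occupy the lowest level. Eliminating the higher levels leaves the splitting vertex of the supercharge uncorrected, adds vertices with transverse derivatives, and changes the scalar product. The change needed at two loops is the two-parton kernel (\ref{G2}): the one-loop exchange kernel, continued to both signs of the momentum transfer and weighted by the function (\ref{Lambda}).

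This gives the interaction (\ref{main}) through order $g^4$ for any number of partons and any gauge group, in $\cN=1$ SYM with its running coupling and in $\cN=4$ SYM. It reproduces the one-loop charge renormalization, the first correction to the central function, and the three anomalous dimensions (\ref{values}).

The sector and its conjugate meet all two- and three-parton multiplets of the $\cN=1$ theory. We have not written the three-parton vertex on the remaining helicity components, which would require the corrected superconformal generators. For four or more partons there are multiplets outside both sectors, and these are not covered.

\end{document}
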